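# Concavity of the Hodge metric and degenerations without monodromy

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. Summary of the paper

**§1.** Sabbah and Schnell [SS] rebuilt Schmid's theory [Sch] of degenerating variations of Hodge structure around the Hodge metric. Their Hodge norm estimates rest on two local facts: the logarithm of the norm of a flat section is subharmonic, and the Higgs field obeys a Schwarz lemma. The monodromy of the punctured disk then turns these facts into asymptotics. We show that the Hodge metric satisfies a much stronger inequality than the first one. We also show that, for maximal degenerations, the asymptotic theory needs no monodromy at all.

**§2.** The *first result* is a concavity theorem. Suppose that the Hodge components of a flat section $v$ occupy at most $k+1$ consecutive degrees. If the components are weighted by inverse binomial coefficients, then $\|v\|^{-2/k}$ is *plurisuperharmonic*. This holds on every complex manifold and in every rank, including infinite rank, and the exponent is optimal.

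Every flat section therefore gives rise to a positive superharmonic function, whose point masses are computed by the local monodromy. We obtain a Hodge norm estimate without error term, in which the contributions of different singular points add up. We also obtain a Minkowski inequality for local monodromy, of which the Brunn–Minkowski inequality for Kähler classes is a special case.

**§3.** The *second result* concerns an arbitrary period mapping on a half-plane, with no periodicity assumed. The Schwarz lemma limits the speed at which its Hodge metric can go to infinity. Suppose that this speed is attained, up to a bounded error, along a single sequence of points on a ray. We prove that there is then a nilpotent operator $N$ whose weight filtration governs all Hodge norms, and that the rescaled period mapping converges to an $\mathrm{SL}(2)$-orbit of Hodge–Tate type. These are the two central conclusions of [SS], but here $N$ is produced by the metric alone.

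### 1.2. What is new?

**§4.** The subharmonicity of $\log\|v\|$ is due to Griffiths and Schmid [Sch, Lem. 7.19]. The concavity theorem strengthens it in the same way that concavity of a $k$-th root strengthens log-concavity. For $k=1$ it is essentially the classical fact that the imaginary part of a period matrix is harmonic. A non-abelian relative of that case, for the reciprocal energy on Teichmüller space, was proved by Kim, Wan and Zhang [KWZ]. We know of no earlier statement for general $k$, where the unweighted inequality is false. The weights are those of the Bombieri norm on polynomials.

**§5.** In rank two, the second result is the Julia–Wolff–Carathéodory theorem, combined with the integral criterion for angular derivatives of Gumenyuk, Kourou, Moucha and Roth [GKMR]; see also Ivrii and Urbański [IU]. In higher rank, the asymptotic results of Schmid, Simpson [Sim] and Mochizuki [Moc] concern punctured disks and polydisks, and take the weight filtration from the monodromy or from a residue.

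The bound $\delta\ge 0$ in §13 also follows from Li's curvature estimate [Li]. We need a finer version, which we prove by a maximum principle for systems, in the manner of Dai and Li [DL]. The main new step is that the covariant derivative of the Higgs field is bounded *linearly* by the defect in the Schwarz lemma (§24).

**§6.** Two things are not proved here. The theorem without monodromy covers only maximal degenerations. The inequality for several singular points requires a common invariant section, so it does not bound the number of singular fibers of a global family by its Griffiths height, a bound that is relevant to the finiteness questions in [Mor].

## 2. Overview of the results

### 2.1. Conventions

**§7.** We use the conventions of [SS]. A *variation* is a polarized complex variation of Hodge structure $E=\bigoplus_p E^p$ of weight $n$ on a connected complex manifold, where $E^p=E^{p,n-p}$ and the sum is finite. We write $Q$ for the polarization and $h$ for the Hodge metric. The flat connection is $d=\partial+\bar\partial+\theta+\theta^*$, and $\partial+\bar\partial$ is a metric connection preserving each $E^p$.

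The rank is finite unless we say otherwise. In *infinite rank*, the $E^p$ are smooth Hilbert bundles, and connection matrices are norm-smooth functions with values in bounded operators.

On a curve with coordinate $z$, the symbols $\partial,\bar\partial$ denote covariant derivatives along $\partial/\partial z$ and $\partial/\partial\bar z$, and $A=\theta_{\partial/\partial z}$. Flatness of $d$ says that
$$[\bar\partial,A]=0,\qquad[\partial,A^*]=0,\qquad[\partial,\bar\partial]=[A^*,A].\tag{1}$$

We write $\Delta$ for the unit disk, with coordinate $t$, and $\mathbb H=\{z=x+iy : x<0\}$. A variation on $\mathbb H$ has a space $V$ of flat sections and a period mapping $\Phi\colon\mathbb H\to D$. Local monodromy is written as $T=T_se^{2\pi iN}$. Norms of endomorphisms are Hilbert–Schmidt norms unless marked "op".

### 2.2. The concavity theorem

**§8.** Let $k\ge1$. A flat section $v\neq0$ has *level at most $k$* if, after shifting the indices, its Hodge components $v_p$ vanish identically for $p\notin[0,k]$. In that case, set
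$$B(v)=\frac{2^k}{k+1}\sum_{p=0}^k\binom kp^{-1}\|v_p\|^2,\qquad \rho(v)=B(v)^{-1/k}.$$
The ratio $B(v)/\|v\|^2$ lies between two positive constants depending only on $k$. It equals $1$ whenever the numbers $\|v_p\|^2$ are proportional to $\binom kp$.

**Theorem (Concavity).** *Let $v$ be a flat section of level at most $k$ in a variation of finite or infinite rank. Then $\rho(v)$ is plurisuperharmonic.*

**§9. Example.** The standard rank two variation on $\mathbb H$ has a flat section $b$ with $\|b_0\|^2=\|b_1\|^2=(2|x|)^{-1}$. For $v=b^{\otimes k}$ we get $\rho(v)=|x|$. This is harmonic, so no power of $\rho(v)$ higher than the first is superharmonic.

**§10.** Because $\rho(v)$ is positive, potential theory applies to it without any growth hypothesis.

**Corollary.** *The following hold in finite or infinite rank.*

*(a) Let $Z\subset X$ be a closed pluripolar set. Every flat section of a variation on $X\setminus Z$ has locally bounded Hodge norm near $Z$.*

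*(b) Suppose that every negative plurisubharmonic function on $X$ is constant. Then the Hodge components of a flat section of a variation on $X$ are flat.*

*(c) If $E=E^0\oplus\dots\oplus E^k$ is a variation on $\Delta^*$, then $\|T^m\|_{\rm op}\le C(1+|m|)^k$ for all $m\in\mathbb Z$. In particular, the spectrum of $T$ lies on the unit circle.*

In finite rank, (a) for a divisor, (b) for an algebraic variety, and (c) are part of the classical theory.

### 2.3. Inequalities for the local monodromy

**§11.** Let $v$ be a single-valued flat section of level at most $k$ near a puncture. If $v=N^ku$ for some $u$, define its *mass* to be
$$m(N,v)=\bigl(k!\,|Q(v,u)|\bigr)^{-1/k}.$$
Otherwise, set $m(N,v)=0$. The value does not depend on $u$ because $N$ is self-adjoint for $Q$, and we shall see in §19 that it is finite.

**Theorem (Norm estimate for several singular points).** *Let $S\subset\Delta$ be closed and discrete. Let $v$ be a flat section of level at most $k$ of a variation on $\Delta\setminus S$. Then, for every $t\in\Delta\setminus S$,*
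$$\sum_{s\in S}m(N_s,v)\,\log\left|\frac{1-\bar st}{t-s}\right|\ \le\ \rho(v)(t).$$

For $S=\{0\}$ and $v=N^ku$, this reads $B(v)\le k!\,|Q(v,u)|\cdot\bigl|\log|t|\bigr|^{-k}$. The leading term of the asymptotic expansion is thus an upper bound on the entire punctured disk.

**§12. Corollary (Minkowski inequality).** *Let $D_1,\dots,D_l$ be distinct irreducible hypersurfaces in a polydisk $X$, with arbitrary singularities. Let $v$ be a flat section of level at most $k$ of a variation on their complement. Let $\gamma\colon\Delta\to X$ be a holomorphic arc that meets $\bigcup D_i$ only at $t=0$. Then*
$$m(N_\gamma,v)\ \ge\ \sum_i(\gamma\cdot D_i)\,m(N_i,v),$$
*where $N_\gamma$ and $N_i$ come from the monodromy along $\gamma$ and around $D_i$.*

*Example.* Let $\omega_1,\omega_2$ be Kähler classes on a compact manifold $M$ of dimension $k$. By the Hodge–Riemann relations, they define a nilpotent orbit on $\bigoplus_jH^{j,j}(M)$, with $N_i=\omega_i$ and $Q(\alpha,\beta)=\pm\int\alpha\wedge\bar\beta$. The class $v$ of a point has $m(\omega,v)=(\int\omega^k/k!)^{1/k}$. For the diagonal arc, the corollary becomes the Khovanskii–Teissier form of the Brunn–Minkowski inequality,
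$$\operatorname{vol}(\omega_1+\omega_2)^{1/k}\ge\operatorname{vol}(\omega_1)^{1/k}+\operatorname{vol}(\omega_2)^{1/k}.$$

### 2.4. Degenerations without monodromy

**§13.** Now let $E=E^0\oplus\dots\oplus E^k$ be any variation on $\mathbb H$ with $E^0\ne0$ and $\operatorname{rk}E^p=\operatorname{rk}E^{k-p}$. This symmetry is automatic for real variations. Let $P$ act on $E^p$ as $p-k/2$, and put
$$Y=2|x|A,\qquad\delta=2\operatorname{tr}P^2-\|Y\|^2,\qquad\kappa=\|2P\|.$$
We call $\delta$ the *defect*. It is nonnegative by §22.

For two hermitian metrics on $V$ with relative eigenvalues $\mu_i$, let $\operatorname{dist}=(\sum\log^2\mu_i)^{1/2}$ be their usual distance. The Hodge metrics $h_x$ satisfy $\operatorname{dist}(h_x,h_{-1})\le\kappa\log|x|$ for $x\le-1$ (see §25).

**§14. Theorem (Maximal degenerations).** *The following are equivalent.*

*(a) $\limsup_{x\to-\infty}\bigl(\operatorname{dist}(h_x,h_{-1})-\kappa\log|x|\bigr)>-\infty$.*

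*(b) $\int_{-\infty}^{-1}\delta(x)\,dx/|x|<\infty$.*

*(c) The space $V$ carries an $\mathfrak{sl}_2$-Hodge structure of weight $n$, polarized by $Q$, with operators $\mathsf H=H$ and $\mathsf Y=-N$ and Hodge filtration $F^p=\bigoplus_{j\ge2p-k}E_j(H)$, such that*
$$\lim_{s\to+\infty}e^{sH/2}\,\Phi(e^sz)=e^{zN}F$$
*in $D$, locally uniformly for $z\in\mathbb H$.*

*If they hold, let $W_\bullet$ be the weight filtration of $N$. Then $v\in W_j\setminus W_{j-1}$ if and only if $|x|^{-j}\|v\|^2_{\Phi(x)}$ has a finite nonzero limit as $x\to-\infty$.*

Here $E_j(H)$ is the $j$-eigenspace of $H$. The formula for $F$ says that each $\operatorname{gr}_j^W$ has a single Hodge type.

Some hypothesis is certainly needed. If we pull back the example in §9 along $z\mapsto-(-z)^\alpha$ with $0<\alpha<1$, then $\|b\|^2=|x|^{-\alpha}$ on the real axis.

**§15.** The concavity theorem ties together the operators $N$ at different boundary points. For $\zeta\in\partial\Delta$, identify $\Delta$ with $\mathbb H$ by $z=(t+\zeta)/(t-\zeta)$.

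**Corollary.** *Let $E$ be a variation on $\Delta$ with Hodge numbers as in §13. Let $\Sigma\subset\partial\Delta$ be the set of points at which the conditions of §14 hold. Then every flat section $v\ne0$ satisfies*
$$\sum_{\zeta\in\Sigma}m(N_\zeta,v)\,\frac{1-|t|^2}{|\zeta-t|^2}\le\rho(v)(t).$$

## 3. The concavity theorem

### 3.1. Proof of the inequality

**§16.** Variations pull back along holomorphic mappings, so we may work on a disk with coordinate $z$. The equation $dv=0$ means that
$$\partial v_p=-Av_{p+1},\qquad\bar\partial v_p=-A^*v_{p-1}.\tag{2}$$
Put
$$\mu_p=h(Av_p,v_{p-1})=h(v_p,A^*v_{p-1}),\qquad e_p=\|Av_p\|^2+\|A^*v_{p-1}\|^2.$$
Note that $\mu_p=0$ unless $1\le p\le k$. From (1) and (2),
$$\partial\|v_p\|^2=-\mu_{p+1}-\mu_p,\qquad\bar\partial\mu_p=h(A\bar\partial v_p,v_{p-1})+h(Av_p,\partial v_{p-1})=-e_p.$$
Take any positive weights $c_p$, and set $f=\sum c_p\|v_p\|^2$ and $d_p=c_{p-1}+c_p$. Then
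$$\partial f=-\sum_{p=1}^kd_p\mu_p,\qquad\bar\partial\partial f=\sum_{p=1}^kd_pe_p.\tag{3}$$

Now let $c_p=\binom kp^{-1}$. This choice gives
$$d_p=\frac{k+1}{p}\,c_p=\frac{k+1}{k+1-p}\,c_{p-1}.\tag{4}$$
Combine the two expressions for $\mu_p$ as follows:
$$\mu_p=\frac p{k+1}\,h(v_p,A^*v_{p-1})+\frac{k+1-p}{k+1}\,h(Av_p,v_{p-1}).$$
By the Cauchy–Schwarz inequality,
$$|\partial f|^2\le\Bigl(\sum_pd_pe_p\Bigr)\sum_{p=1}^kd_p\left(\frac{p^2\,\|v_p\|^2}{(k+1)^2}+\frac{(k+1-p)^2\,\|v_{p-1}\|^2}{(k+1)^2}\right).$$
By (4), the coefficient of $\|v_p\|^2$ in the second sum is
$$\frac{p}{k+1}\,c_p+\frac{k-p}{k+1}\,c_p=\frac k{k+1}\,c_p\qquad(0\le p\le k).$$
Hence $|\partial f|^2\le\frac k{k+1}f\,\bar\partial\partial f$, and therefore
$$\bar\partial\partial f^{-1/k}=-\frac1k\,f^{-2-1/k}\Bigl(f\,\bar\partial\partial f-\frac{k+1}k|\partial f|^2\Bigr)\le0.$$
Since $B(v)$ is a constant multiple of $f$, the theorem in §8 is proved. ∎

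**§17.** The weights cannot be omitted. Take Hodge numbers $(1,1,1)$, an adapted orthonormal basis, and the shift operator $A$. Near $z=0$, the mapping $z\mapsto e^{zA}F$ is a period mapping whose Higgs field at the origin is $A$. Let $v$ have coordinates $(\sqrt2,\sqrt3,\sqrt2)$ at the origin, and let $f=\|v\|^2$. By (3), we have $f=7$, $|\partial f|^2=96$ and $\bar\partial\partial f=20$ at that point. Since $96>\frac23\cdot7\cdot20$, the function $f^{-1/2}$ is not superharmonic.

### 3.2. Boundedness, fixed part, and monodromy

**§18.** We prove the corollary in §10.

(a) The negative plurisubharmonic function $-\rho(v)$ extends across $Z$ [Dem, I.5.24]. By the maximum principle, the extension is negative everywhere. Being upper semicontinuous, it has a negative maximum on every compact set. This bounds $\|v\|$ from above.

(b) The function $\rho(v)$ is constant. By (3), we have $e_1=\dots=e_k=0$ on every holomorphic disk in $X$. By (2), we also have $Av_0=0$ and $A^*v_k=0$. So $A$, $A^*$, $\partial$ and $\bar\partial$ all annihilate every $v_p$.

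(c) Pull back to $\mathbb H$, and fix a small closed disk around $-1$. On this disk, $\rho(v)$ has a positive lower bound that is uniform over all $v$ with $\|v\|_{\Phi(-1)}=1$. By the minimum principle, there is a constant $c>0$ such that
$$\rho(v)(z)\ge c\,\log\left|\frac{z-1}{z+1}\right|$$
outside the disk. At $z=-1-2\pi im$ with $m\neq0$, the right-hand side is at least $c'/m^2$. Therefore $\|T^mv\|^2_{\Phi(-1)}=\|v\|^2_{\Phi(-1-2\pi im)}\le Cm^{2k}$. ∎

## 4. Point masses and local monodromy

### 4.1. The mass at a puncture

**§19.** We use two results from [SS].

1. For a variation on $\Delta^*$, there is a polarized $\mathfrak{sl}_2$-Hodge structure on $V$, with $\mathsf Y=-N$, $\mathsf H=H$ and Hodge filtration $F_H$, such that $|x|^{H/2}e^{-iy(S+N)}\Phi(z)$ converges in $D$ to $e^{-N}F_H$ as $x\to-\infty$. Here $T_s=e^{2\pi iS}$, and we take the eigenvalues of $S$ in $[0,1)$.
2. Every polarized $\mathfrak{sl}_2$-Hodge structure is an orthogonal sum $\bigoplus_jS_j\otimes M_j$, where $M_j$ is a polarized Hodge structure and $S_j=\operatorname{Sym}^j(\mathbb Ca\oplus\mathbb Cb)$, with $\mathsf Ya=b$ and $Q(a,b)=1$. In the associated pure Hodge structure, $a$ and $b$ are orthonormal, and $a\pm b$ span the two Hodge components.

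**Lemma.** *If $v$ is a flat section of level at most $k$ on $\Delta^*$, then $\rho(v)/\bigl|\log|t|\bigr|\to m(N,v)<\infty$ as $t\to0$.*

*Proof.* We have $Sv=Nv=0$, so each $H$-eigencomponent of $v$ is a lowest weight vector. Let $\bar v$ be the nonzero component with the largest eigenvalue, say $-j$. Then $\bar v=b^j\otimes\varphi$ with $\varphi\in M_j$.

Since $|x|^{j/2}|x|^{H/2}v\to\bar v$, the first result shows that $|x|^j\|v_p\|^2$ converges to $\|\bar v_p\|^2$, computed in $e^{-N}F_H$. So $\bar v_p=0$ for $p\notin[0,k]$. On the other hand, $b^j$ has $j+1$ consecutive Hodge components, with squared norms $2^{-j}\binom jp$. It follows that $j\le k$.

If $j<k$, then $\rho(v)/|x|\to0$ and $v\notin\operatorname{im}N^k$, as required.

If $j=k$, then $\varphi$ has a single Hodge type, and so $|x|^kB(v)\to\|\varphi\|^2$. Moreover $v=N^ku$, where $u=\pm a^k\otimes\varphi/k!$ up to terms of smaller $H$-eigenvalue. Eigenspaces of $H$ are $Q$-orthogonal unless their eigenvalues are opposite. Hence $k!\,|Q(v,u)|=\|\varphi\|^2$. ∎

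### 4.2. Proof of the two inequalities

**§20.** For the theorem in §11, let $G$ be the sum of finitely many terms of the left-hand side, and let $0<\varepsilon<1$. The function $\rho(v)-(1-\varepsilon)G$ is superharmonic on $\Delta\setminus S$. By the lemma, it is bounded below near each point of $S$, so it extends to a superharmonic function on $\Delta$. Its lower limit at $\partial\Delta$ is nonnegative, and hence the function itself is nonnegative. Now let $\varepsilon\to0$ and exhaust $S$. ∎

For the corollary in §12, let $f_i$ be a reduced equation for $D_i$, and put $m_i=m(N_i,v)$. This number is well defined because the local monodromies around $D_i$ are conjugate by elements preserving $Q$ and $v$. The function
$$\psi=-\rho(v)-\sum_im_i\log|f_i|$$
is plurisubharmonic outside $\bigcup D_i$. Near a smooth point of $\bigcup D_i$, apply §11 to a family of transversal disks. This shows that $\psi$ is locally bounded above there, so it extends across the smooth locus.

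Plurisubharmonic functions extend across analytic sets of codimension at least two [GR], so $\psi$ is locally bounded above on all of $X$. Restrict to $\gamma$, divide by $\bigl|\log|t|\bigr|$, and apply the lemma. ∎

## 5. The defect in the Schwarz lemma

### 5.1. A bound for each component of the Higgs field

**§21. Proposition.** *For any variation $E^0\oplus\dots\oplus E^k$ on $\mathbb H$,*
$$\|A|_{E^p}\|^2_{\rm op}\le\frac{p(k+1-p)}{4x^2}.$$

*Proof.* We transfer the problem to $\Delta$. Put $f_p=\|A|_{E^p}\|_{\rm op}^2$ and $n_p=p(k+1-p)$; both vanish for $p=0$ and $p=k+1$. For $r<1$, let $g=r^2/(r^2-|t|^2)^2$, so that $\bar\partial\partial\log g=2g$. It suffices to prove $f_p\le n_pg$ on $|t|<r$.

We may assume $A\not\equiv0$. Let $M>0$ be the maximum of $f_p/(n_pg)$ over $1\le p\le k$ and $|t|<r$. It is attained, say at $(p,t_0)$. At $t_0$, choose unit vectors $u\in E^p$ and $u'\in E^{p-1}$ with $Au=\sqrt{f_p}\,u'$ and $A^*u'=\sqrt{f_p}\,u$. Extend $u$ and $\xi=h(-,u')$ to holomorphic sections of $E^p$ and of the dual of $E^{p-1}$, with vanishing covariant derivatives at $t_0$. Then
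$$\phi=\log\frac{|\xi(Au)|^2}{\|\xi\|^2\|u\|^2}\le\log f_p,$$
with equality at $t_0$. So $\phi-\log g$ has a local maximum at $t_0$. The function $\xi(Au)$ is holomorphic, and the curvature formula in (1) gives, at $t_0$,
$$2g\ge\bar\partial\partial\phi=\|Au\|^2-\|A^*u\|^2+\|A^*u'\|^2-\|Au'\|^2\ge2f_p-f_{p+1}-f_{p-1}.$$
The last expression is at least $Mg(2n_p-n_{p+1}-n_{p-1})=2Mg$. Thus $M\le1$. ∎

**§22.** From now on, $E$ is as in §13. Define
$$R=[Y^*,Y]-2P.$$
This operator is self-adjoint, has trace zero, and preserves each $E^p$. Since $[P,Y^*]=Y^*$, we have $\delta=-\operatorname{tr}(PR)$.

**Lemma.** *One has $\|R\|_{\rm op}\le\delta$.*

*Proof.* At a point of $\mathbb H$, consider a subspace $U=F^{p+1}E\oplus L$ with $L\subseteq E^p$. Let $\pi_U$ be the orthogonal projection to $U$, and let $\ell=2\operatorname{tr}(P\pi_U)$. By the symmetry of the Hodge numbers, the eigenvalues of $P$ on $\bigwedge^{\dim U}E$ lie in $[-\ell/2,\ell/2]$. A unit vector $u\in\det U$ has the top eigenvalue, so $Y^*u=0$. The proposition, applied to the exterior power, gives
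$$\operatorname{tr}([Y^*,Y]\pi_U)=\|Yu\|^2\le\ell.$$
In other words, $\operatorname{tr}(R\pi_U)\le0$.

In particular, the numbers $\tau_p=-\operatorname{tr}(R|_{F^pE})$ are nonnegative. Their sum is $\delta$. Let $\nu$ be an eigenvalue of $R$ on $E^p$. Taking $L$ to be an eigenline gives $\nu\le\tau_{p+1}$, and taking $L$ to be its orthogonal complement in $E^p$ gives $\nu\ge-\tau_p$. ∎

### 5.2. The derivative of the Higgs field

**§23.** Put $\lambda=(2|x|)^{-1}$, so that $A=\lambda Y$ and $\partial\lambda=\bar\partial\lambda=\lambda^2$. Define $Z=\partial Y-\lambda Y$. By (1),
$$\bar\partial Y=-\lambda Y,\qquad(\partial+\bar\partial)Y=Z,\qquad\partial R=[Y^*,Z].\tag{5}$$
On $\operatorname{End}(E)$ we have $[\partial,\bar\partial]=\lambda^2\operatorname{ad}(2P+R)$. Together with $[P,Y]=-Y$, this gives
$$\bar\partial Z=-\lambda Z-\lambda^2[R,Y],\qquad\bar\partial\partial R=[Z^*,Z]-\lambda^2\bigl[Y^*,[R,Y]\bigr].\tag{6}$$
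Taking the trace of the second identity against $-P$, we obtain
$$\bar\partial\partial\delta=2\lambda^2\delta-\|Z\|^2-\lambda^2\|R\|^2.\tag{7}$$

**§24.** By itself, (7) suggests a bound for $Z$ of order $\delta^{1/2}$, which need not be integrable along the ray. The lemma in §22 allows us to do better.

**Proposition.** *There is a constant $C$, depending only on the Hodge numbers, such that $|x|\,\|Z\|\le C\delta$ on $\mathbb H$.*

*Proof.* Both sides are compatible with dilations and vertical translations, so it suffices to treat the point $-1$. Put $\delta_0=\delta(-1)$, and fix small concentric disks $B_1\Subset B_2\Subset B_3\Subset B_4$ around $-1$. By §21, the operators $Y$ and $R$ are uniformly bounded. All constants below depend only on the Hodge numbers.

*Step 1: integral bounds.* The function $\delta$ is nonnegative and satisfies $\bar\partial\partial\delta\le2\lambda^2\delta$. The weak Harnack inequality in the plane [GT, Thm. 8.18] gives
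$$\|\delta\|_{L^2(B_4)}\le C\delta_0.\tag{8}$$
Put $f=\|Z\|^2+\|R\|^2$. Integrating (7) against a cutoff function gives $\int_{B_3}f\le C\delta_0$.

*Step 2: a mean value inequality.* For any section $X$ of $\operatorname{End}(E)$,
$$\partial\bar\partial\|X\|^2=\|\partial X\|^2+\|\bar\partial X\|^2+\langle\partial\bar\partial X,X\rangle+\langle X,\bar\partial\partial X\rangle.$$
The commutator $[\partial,\bar\partial]$ is bounded on $B_4$. By (5) and (6),
$$\|\partial\bar\partial Z\|\le C(\|\partial Z\|+\|Z\|+\|R\|),\qquad\|\bar\partial\partial R\|\le C(\|Z\|^2+\|R\|).$$
It follows that $\partial\bar\partial f\ge-Cf$ on $B_4$. The mean value inequality for such functions [GT, Thm. 9.20] yields
$$\sup_{B_2}f\le C\int_{B_3}f\le C\delta_0,\qquad f(-1)\le C\int_{B_1}f.\tag{9}$$
The first inequality proves the proposition if $\delta_0$ exceeds any fixed positive constant. So we may assume that $\|R\|\le\frac14$ on $B_2$.

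*Step 3: the linear bound.* Since $[P,Z]=-Z$, we have on $B_2$
$$\|\partial R\|^2=\|[Y^*,Z]\|^2=\|[Y,Z]\|^2-\bigl\langle[2P+R,Z],Z\bigr\rangle\ge\|Z\|^2.$$
Let $\chi$ be a cutoff function supported in $B_2$ and equal to $1$ on $B_1$. Integration by parts gives
$$\int\chi^2\|\partial R\|^2=-\int\chi^2\langle\bar\partial\partial R,R\rangle-2\int\chi\,\bar\partial\chi\,\langle\partial R,R\rangle.$$
By (6),
$$|\langle\bar\partial\partial R,R\rangle|\le2\|R\|\,\|Z\|^2+C\|R\|^2\le\tfrac12\|\partial R\|^2+C\|R\|^2.$$
We can therefore absorb all terms involving $\partial R$ into the left-hand side. Using §22 and (8), we get
$$\int_{B_1}f\le C\int_{B_2}\|R\|^2\le C\int_{B_2}\delta^2\le C\delta_0^2.$$
The second inequality in (9) finishes the proof. ∎

## 6. Construction of the limit

### 6.1. Length and distance

**§25.** We now prove the theorem in §14. Put $x=-e^s$. Along the negative real axis, choose a unitary frame that is parallel for $\partial+\bar\partial$ and adapted to the Hodge decomposition. It identifies all fibers with a fixed polarized Hodge structure $(V_0,F_0,Q_0)$. By (2) and (5), flat sections and the operator $Y$ satisfy
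$$\frac{dv}{ds}=\frac12(Y+Y^*)v,\qquad\frac{dY}{ds}=xZ.\tag{10}$$
The curve of metrics $h_x$ therefore has speed
$$\|Y+Y^*\|=(\kappa^2-2\delta)^{1/2}\le\kappa-\delta/\kappa.$$
Since distance is at most length, (a) implies (b).

If (c) holds, then $H$ has the same eigenvalues as $2P$, with multiplicities. The convergence at $z=-1$ gives $\operatorname{dist}(h_x,h_{-1})=\kappa s+O(1)$, which implies (a).

It remains to deduce (c) from (b). So assume that $\int_0^\infty\delta\,ds<\infty$.

### 6.2. Asymptotic integration

**§26.** By (10) and §24, the derivative $dY/ds$ is integrable. Thus $Y$ converges to an operator $Y_0$. By §22, the function $\|R\|$ is integrable as well, and so $[Y_0^*,Y_0]=2P$. This means that $(Y_0^*,2P,Y_0)$ is an $\mathfrak{sl}_2$-triple.

The difference $Y-Y_0$ need not be integrable, but we can repair this by a change of frame. Let $\mathfrak g^j\subset\operatorname{End}(V_0)$ be the space of operators of Hodge degree $j$. Let $\mathfrak k\subset\mathfrak g^0$ consist of the skew-hermitian ones, and put $\mathcal T=[\mathfrak k,Y_0]$. The representation theory of $\mathfrak{sl}_2$ gives
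$$\mathfrak g^{-1}=[\mathfrak g^0,Y_0]=\mathcal T+i\mathcal T.$$

View $R$ as a function of $Y\in\mathfrak g^{-1}$. Its differential at $Y_0$ vanishes on $\mathcal T$. If $X=[\xi,Y_0]\in i\mathcal T$ with $\xi\in\mathfrak g^0$ hermitian, then
$$\operatorname{tr}\bigl(\xi\,dR(X)\bigr)=-2\|X\|^2.$$
So $dR$ is injective on $i\mathcal T$, and the sum $\mathcal T+i\mathcal T$ is direct.

Choose a complement $\mathfrak k'\subset\mathfrak k$ to the centralizer of $Y_0$. By the inverse function theorem, for large $s$ we can write
$$Y=e^{\eta}(Y_0+\varepsilon)e^{-\eta},\qquad\eta\in\mathfrak k',\quad\varepsilon\in i\mathcal T,$$
where $\eta\to0$, $\|d\eta/ds\|\le C\|dY/ds\|$, and $\|\varepsilon\|\le C\|R\|$. Put $H_0=Y_0+Y_0^*$ and $w=e^{-\eta}v$. Then (10) becomes
$$\frac{dw}{ds}=\Bigl(\frac12H_0+L(s)\Bigr)w,\qquad\int^\infty\|L(s)\|\,ds<\infty.$$

**§27.** We apply Levinson's theorem [Eas, Thm. 1.3.1]: if $\Lambda$ is a constant diagonalizable matrix and $L$ is integrable, then the system $w'=(\Lambda+L)w$ has a fundamental matrix $\Xi$ with $\Xi(s)e^{-s\Lambda}\to\mathrm{id}$.

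Let $\mathrm{ev}_s\colon V\to V_0$ be evaluation at $-e^s$. We obtain an isomorphism $\iota\colon V\to V_0$ such that, with $H=\iota^{-1}H_0\iota$,
$$\mathrm{ev}_s\circ e^{-sH/2}\longrightarrow\iota.\tag{11}$$

**Lemma.** *One can choose $\iota$ so that it preserves the polarizations.*

*Proof.* Put $Q'=\iota^*Q_0$. The operator $H_0$ is hermitian and reverses the parity of the Hodge degree, so $H$ is skew-adjoint for $Q'$. Each $\mathrm{ev}_s$ preserves the polarizations. For $v\in E_i(H)$ and $v'\in E_j(H)$, (11) therefore gives
$$e^{-s(i+j)/2}\,Q(v,v')\to Q'(v,v').$$
Hence $Q(v,v')=Q'(v,v')$ whenever $i+j\le0$.

Write $Q=Q'(g\,\cdot,\cdot)$. Then $g$ is self-adjoint for $Q'$, and $g-\mathrm{id}$ strictly lowers the eigenvalues of $H$. Let $g^{1/2}$ be its unipotent square root. The mapping $\iota g^{1/2}$ preserves the polarizations. Since $e^{sH/2}g^{-1/2}e^{-sH/2}\to\mathrm{id}$, the limit (11) remains valid after replacing $\iota$ by $\iota g^{1/2}$ and $H$ by $g^{-1/2}Hg^{1/2}$. ∎

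We now identify $V$ with $V_0$ by $\iota$. Then $H=Y_0+Y_0^*$, and $e^{sH/2}$ preserves $Q$. Let $v\ne0$, and let $v^{(j)}\in E_j(H)$ be its nonzero eigencomponent with the largest eigenvalue. By (11),
$$|x|^{-j}\|v\|^2_{\Phi(x)}\longrightarrow\|v^{(j)}\|^2.\tag{12}$$

### 6.3. Convergence of the rescaled period mapping

**§28.** Define
$$N=\tfrac12(Y_0-Y_0^*)-P,\qquad F=e^NF_0.$$
The adjoint of $Y_0$ with respect to $Q$ is $-Y_0^*$, so $N$ is self-adjoint for $Q$. Also $NF^p\subseteq F^{p-1}$, because the same is true for $F_0$.

The filtration $F_0$ is stabilized by $P$ and $Y_0^*$. Its orbit under $\mathrm{SL}_2(\mathbb C)$ is therefore an equivariant image of $\mathbb P^1$, and we may compute in the standard representation. There we have
$$2P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Y_0=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
The vectors $a=(1,1)$ and $b=(1,-1)$ satisfy $Ha=a$, $Hb=-b$, $Na=-b$ and $Nb=0$. The filtration $F_0$ corresponds to the line $\mathbb C(a+b)$, and $F$ corresponds to $\mathbb Ca$. We conclude that
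$$[H,N]=-2N,\qquad F^p=\bigoplus_{j\ge2p-k}E_j(H),\qquad e^{-\sigma H/2}F_0=e^{-e^\sigma N}F\quad(\sigma\in\mathbb R).\tag{13}$$
Moreover, $H$ and $-N$ belong to an $\mathfrak{sl}_2$-triple. So $W_j=\bigoplus_{i\le j}E_i(H)$ is the weight filtration of $N$, and (12) is the asserted norm estimate.

We now use the recognition criterion in [SS, Ch. 5]. It says that $F$ is the Hodge filtration of an $\mathfrak{sl}_2$-Hodge structure polarized by $Q$, provided that:

- $\mathsf H$ is skew-adjoint and $\mathsf Y$ is self-adjoint for $Q$;
- $\mathsf HF^\bullet\subseteq F^\bullet$ and $\mathsf YF^\bullet\subseteq F^{\bullet-1}$;
- $e^{\mathsf Y}F\in D$.

We have verified all of these for $\mathsf H=H$ and $\mathsf Y=-N$.

**§29.** Finally, put $\Phi_s(z)=e^{sH/2}\Phi(e^sz)$. By (11), we have $\Phi_s(-1)\to F_0$. Together with (13), this gives
$$\Phi_s(-e^\sigma)=e^{-\sigma H/2}\,\Phi_{s+\sigma}(-1)\longrightarrow e^{-e^\sigma N}F\qquad(\sigma\in\mathbb R).$$
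By §21, the mappings $\Phi_s$ are uniformly Lipschitz from the Poincaré metric to the invariant metric on $D$, which is complete. They therefore form a normal family. Every limit is holomorphic and agrees with $e^{zN}F$ on the negative real axis, hence on all of $\mathbb H$. This proves (c).

For any data as in (c), the convergence at $z=-1$ gives the norm estimate exactly as in (12). The theorem in §14 is proved. ∎

### 6.4. Several boundary points

**§30.** It remains to prove the corollary in §15. Fix $\zeta\in\Sigma$ with $m=m(N_\zeta,v)>0$, and use the coordinate $z$ attached to $\zeta$. In this coordinate, $|x|=(1-|t|^2)/|\zeta-t|^2$.

We have $v\in\operatorname{im}N^k=E_{-k}(H)$. The computation in §19 shows that $\rho(v)=m|x|$ for the model variation $e^{zN}F$. By (c), the function $\rho(v)/|x|$ of the given variation therefore tends to $m$ along every ray $e^sz$.

A theorem of Ahlfors and Heins [AH] says that, for a positive superharmonic function $u$ on $\mathbb H$, the ratio $u/|x|$ tends to $\inf_{\mathbb H}u/|x|$ along almost every ray. Thus $m|x|\le\rho(v)$ everywhere.

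Now write the greatest harmonic minorant of $\rho(v)$ on $\Delta$ as the Poisson integral of a positive measure. By what we have just shown, this measure has an atom of size at least $m(N_\zeta,v)$ at every $\zeta\in\Sigma$. Summing over the atoms gives the inequality. ∎

## References

[AH] L. Ahlfors and M. Heins, *Questions of regularity connected with the Phragmén–Lindelöf principle*, Ann. of Math. 50 (1949), 341–346.

[Dem] J.-P. Demailly, *Complex analytic and differential geometry*, 2012.

[DL] S. Dai and Q. Li, *On cyclic Higgs bundles*, Math. Ann. 376 (2020).

[Eas] M. S. P. Eastham, *The asymptotic solution of linear differential systems*, Oxford University Press, 1989.

[GKMR] P. Gumenyuk, M. Kourou, A. Moucha and O. Roth, *Hyperbolic distortion and conformality at the boundary*, arXiv:2410.13965.

[GR] H. Grauert and R. Remmert, *Plurisubharmonische Funktionen in komplexen Räumen*, Math. Z. 65 (1956), 175–194.

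[GT] D. Gilbarg and N. Trudinger, *Elliptic partial differential equations of second order*, 2nd ed., Springer, 1983.

[IU] O. Ivrii and M. Urbański, *Inner functions and laminations*, arXiv:2405.02878.

[KWZ] I. Kim, X. Wan and G. Zhang, *Plurisuperharmonicity of reciprocal energy function on Teichmüller space and Weil–Petersson metrics*, arXiv:1901.05048.

[Li] Q. Li, *Nilpotent Higgs bundles and the Hodge metric on the Calabi–Yau moduli*, arXiv:2005.13939.

[Moc] T. Mochizuki, *Asymptotic behaviour of tame harmonic bundles and an application to pure twistor D-modules I*, Mem. Amer. Math. Soc. 185 (2007), no. 869.

[Mor] T. Mordant, *Griffiths heights and pencils of hypersurfaces*, arXiv:2212.11019.

[Sch] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973), 211–319.

[Sim] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990), 713–770.

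[SS] C. Sabbah and C. Schnell, *Degenerating complex variations of Hodge structure in dimension one*, arXiv:2206.08166.
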